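\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bv}{\mathbf v}

\title{\bfseries Failure of the Inviscid Limit at a Flat No-Slip Wall for the 3D Navier--Stokes Equations with Anisotropic Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eddy viscosities in geophysical flows differ greatly from one direction to another. Masmoudi proved that the inviscid limit holds at a flat no-slip wall when the normal viscosity is much smaller than the tangential ones. We show that the limit fails when one tangential viscosity is sufficiently small. Consider the three-dimensional Navier--Stokes equations in a periodic channel, with constant streamwise, normal and spanwise viscosities satisfying $\nu_1\le\nu_2\to0$ and $\nu_3=o(\nu_2^3)$. For every smooth shear flow that slips at a wall, we construct smooth solutions whose initial data converge to that flow in $L^2$, whose forces tend to zero in $L^1_tL^2$, and which do not converge to it. The wall friction and the energy dissipation stay bounded away from zero. The squared $L^2$ distance to the Euler flow reaches the order $|U(0)|^3T$, where $U(0)$ is the slip velocity, and this order is optimal. Consequently, in this regime the inviscid limit holds at a shear flow if and only if the flow vanishes on the walls. The isotropic problem is not settled here.
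\end{abstract}

\section{Introduction}

\subsection{Background and the inviscid limit problem}

The basic question of boundary-layer theory is whether a viscous flow that adheres to a wall converges to an ideal flow as the viscosity vanishes. In geophysical models this question involves several viscosities, of very different sizes \cite{CDGG}. We study it in the flat channel
\[
 \Omega=\T_x\times(0,1)_y\times\T_z,\qquad \T=\R/2\pi\mathbb Z,
\]
where $\T$ carries its normalized measure. The velocity and the pressure satisfy
\begin{equation}\label{NS}
\left\{\begin{aligned}
 &\partial_tu+(u\cdot\nabla)u+\nabla p-\nu_1\partial_x^2u-\nu_2\partial_y^2u-\nu_3\partial_z^2u=F,\\
 &\operatorname{div}u=0,\qquad u|_{y=0}=u|_{y=1}=0,
\end{aligned}\right.
\end{equation}
with positive constants $\nu_1,\nu_2,\nu_3$. Every shear flow
\[
 u^E=U(y)e_1,\qquad U\in C^\infty([0,1]),
\]
is a steady solution of the Euler equations with impermeable walls.

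Fix a sequence of viscosity triples tending to zero, indexed by $k$. We use the formulation of Kato \cite{Kato}: \emph{the inviscid limit holds at $u^E$} if, for every $T>0$, all Leray--Hopf solutions $u^k$ with
\begin{equation}\label{data}
 \|u^k(0)-u^E\|_{L^2}+\|F^k\|_{L^1(0,T;L^2)}\longrightarrow0
\end{equation}
converge to $u^E$ in $L^\infty(0,T;L^2)$. Our subject is the regime
\begin{equation}\label{regime}
 \nu_1\le\nu_2\to0,\qquad \nu_3/\nu_2^3\to0 .
\end{equation}
It contains two cases of the usual operator $\nu_h\Delta_h+\nu_v\partial_v^2$. If the walls are horizontal, then $\nu_1=\nu_3=\nu_h$ and $\nu_2=\nu_v$, and \eqref{regime} means $\nu_h=o(\nu_v^3)$. If the walls are lateral, then $\nu_1=\nu_2=\nu_h$ and $\nu_3=\nu_v$, and \eqref{regime} means $\nu_v=o(\nu_h^3)$. The second case has the geophysical ordering, with weak vertical diffusion.

\subsection{Related results on the inviscid limit and wall friction}

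For isotropic viscosity, Kato \cite{Kato} showed that convergence is equivalent to the vanishing of the dissipation in a strip whose width is proportional to the viscosity. Convergence is known for a short time for analytic data \cite{SC} and for vorticity supported away from the wall \cite{Maekawa}. The instabilities found in \cite{Grenier,GN} invalidate the Prandtl expansion, but they are confined to a vanishing layer and do not contradict $L^2$ convergence. Vasseur and Yang \cite{VY1,VY2} bounded the possible failure: for a plug flow of speed $U$, the squared $L^2$ distance at time $T$ is asymptotically at most $CU^3T$.

For anisotropic viscosity the known convergence results concern weak normal diffusion or special flows. With the horizontal viscosity fixed, Chen, Wang and Zhang \cite{CWZ}, continuing work of Liu--Wang and of Tao that is reviewed there, justified a laminar boundary-layer expansion in the half-plane for $H^4$ data on every finite time interval. Their paper is the starting point of this one. When both viscosities vanish and the walls are horizontal, Masmoudi \cite{Masmoudi} proved convergence of all Leray--Hopf solutions provided that $\nu_v/\nu_h\to0$. A stochastic version is given in \cite{Goodair}, and symmetric flows are treated in \cite{GMM}. Closest in spirit to our result is the theorem of Bardos, Boutros and Titi \cite{BBT}. They prove anomalous dissipation of energy or enstrophy for the two-dimensional hydrostatic equations with horizontal viscosity, and the Burgers equation also plays a role there. Their boundary is impermeable rather than no-slip.

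Our contribution is a counterexample to convergence itself. The wall is flat and fixed, the channel is bounded, the viscosities are constant, and the Euler flow may be a uniform stream. We know of no earlier counterexample in this setting.

Several ideas are borrowed. The jet profile of Lemma \ref{lem:g} solves the ordinary differential equation of the blow-up profiles of Childress, Ierley, Spiegel and Young \cite{CISY} and of Cao, Ibrahim, Nakanishi and Titi \cite{CINT}. The idea of transforming one parallel flow into another by an arbitrarily small force is due to Shnirelman \cite{Shn}; we prove the viscous hydrostatic version that we need. Treating one velocity component as a passive scalar is classical, and is used for anomalous dissipation in \cite{BDL}. The alternation between streaks and cross-flow is modelled on the regeneration cycle of wall turbulence \cite{HKW}.

\subsection{The wall layer and its scales}

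Write $\nu=\nu_2$ and consider flows $u=(\theta,w,\ell V)(t,y,Z)$ that oscillate in $Z=z/\ell$. If $\ell\to0$ and $\nu_3/\ell^2\to0$, then \eqref{NS} formally becomes
\[
 w_t+ww_y+Vw_Z+p_y=\nu w_{yy},\qquad w_y+V_Z=0=p_Z,\qquad
 \theta_t+w\theta_y+V\theta_Z=\nu\theta_{yy}.
\]
Suppose that $G'=g$ and $g^2-Gg'=g+6$. Then
\[
 w=f(t,y)g(Z),\qquad V=-f_yG(Z),\qquad p=-3f^2
\]
solve the cross-flow equations whenever $f_t+ff_y=\nu f_{yy}$. The standing shock $f=-A\tanh(Ay/2\nu)$ describes thin jets that hit the wall and turn back within a distance of order $\nu/A$. This is the scale in Kato's criterion, and the jets remove streamwise momentum at a rate independent of $\nu$. The force needed to turn this formal solution into a solution of \eqref{NS} has size $\ell\nu^{-3/2}$. That is the origin of the exponent in \eqref{regime}.

\subsection*{Notation}
\begin{itemize}
\item The index $k$ is usually omitted, and $\nu=\nu_2$. The constants $c,C$ are absolute. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $k\to\infty$ with all other parameters fixed. Unsubscripted norms are spatial $L^2$ norms.
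\item For a parameter $\kappa\in(0,1]$ and large $k$ we put $\ell^{-1}=\lfloor(\kappa/\nu_3)^{1/2}\rfloor$, $Z=z/\ell$ and $\tilde\kappa=\nu_3\ell^{-2}$. Under \eqref{regime},
\[
 \ell=o(\nu^{3/2}),\qquad \tilde\kappa\le\kappa,\qquad \tilde\kappa\to\kappa .
\]
A pair $a=(a_1,a_2)(y,Z)$ is identified with the field $(a_1,a_2,0)(y,z/\ell)$.
\item $\av a$ is the mean over $Z\in\T$, and
\[
 \hat a(m)=\av{a\cos mZ},\qquad [a]=\sup_{m\ge1}|\hat a(m)| .
\]
The seminorm $[\,\cdot\,]$ vanishes on constants and satisfies $[a]\le\av{|a|}$.
\item $\chi$ is a fixed smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
\item The dissipation is $\mathcal D[u](t)=\int_0^t\big(\nu_1\|\partial_xu\|^2+\nu_2\|\partial_yu\|^2+\nu_3\|\partial_zu\|^2\big)\,ds$.
\end{itemize}

\subsection{Main results}

\begin{theorem}[Failure of the inviscid limit]\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $U(0)\ne0$ and $0<T\le c/(|U(0)|+\|U'\|_\infty)$. For every sequence of viscosities satisfying \eqref{regime}, there are smooth solutions $(u^k,p^k,F^k)$ of \eqref{NS} on $[0,T]\times\overline\Omega$ that satisfy \eqref{data} and
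\begin{align}
 \liminf_{k\to\infty}\|u^k(T)-u^E\|^2&\ge c|U(0)|^3T,\label{sep}\\
 \liminf_{k\to\infty}\mathcal D[u^k](t)&\ge c|U(0)|^3t\qquad(0<t\le T),\label{diss}\\
 \liminf_{k\to\infty}\Big|\int_0^T\!\!\int_{\partial\Omega}\nu_2\,\partial_nu_1^k\Big|&\ge c|U(0)|^2T.\label{drag}
\end{align}
\end{theorem}

\begin{remark}[The nature of the failure]
By weak--strong uniqueness, $u^k$ is the only Leray--Hopf solution with its datum and force. The work of the force tends to zero. Hence \eqref{diss} and the energy identity show that $u^k(t)$ fails to converge to $u^E$ at every time $t\in(0,T]$.
\end{remark}

The next bound follows from the classical background-flow argument \cite{DC,Kato,Masmoudi}. We include it to show that Theorem \ref{thm:main} is sharp.

\begin{proposition}[The matching upper bound]\label{prop:upper}
Let $\nu_1,\nu_2,\nu_3\to0$, and put
\[
 \nu_*=\max\{\nu_2,\min\{\nu_1,\nu_3\}\},\qquad r=\limsup(\nu_2/\nu_*)^{1/2}\le1 .
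\]
All Leray--Hopf solutions with \eqref{data} satisfy
\[
 \limsup_{k\to\infty}\Big(\|u^k-u^E\|^2_{L^\infty(0,T;L^2)}+\mathcal D[u^k](T)\Big)
 \le Cr\big(|U(0)|^3+|U(1)|^3\big)Te^{C\|U'\|_\infty T}.
\]
\end{proposition}

\begin{corollary}[A dichotomy]\label{cor}
Under \eqref{regime}, the inviscid limit holds at $u^E$ if and only if $U(0)=U(1)=0$. If $\nu_1=\nu_3=\nu_2^\alpha$ and $U\equiv1$, it holds for $0<\alpha<1$ and fails for $\alpha>3$.
\end{corollary}

\begin{remark}[What is not proved]
The range $1\le\alpha\le3$, which contains the isotropic case, remains undecided. The forces tend to zero in the norm of Kato's theorem, but they are not identically zero, and we make no claim for $F^k\equiv0$.
\end{remark}

\subsection{Main ideas}

Jets of fixed strength produce friction, but they also lose their energy at the wall, while \eqref{data} allows only a vanishing perturbation. The flow must therefore rebuild its own jets, and do so on ever larger scales. We construct a cycle that takes a disturbance of thickness $h$ to one of thickness $Kh$ in a time $O(h)$, with an absolute constant $K>1$.

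First, weak jets of amplitude $A$ and length $h$ hit the wall. The returning fluid has lost a fixed fraction of its streamwise velocity. This creates streaks, that is, oscillations of $u_1$ in $Z$, whose size does not depend on $A$. The energy of the disturbance is thus amplified by a factor of order $A^{-2}$.

Second, streaks can be converted into jets almost instantly and with almost no force. In the thin limit a spanwise displacement costs nothing, and this lets us extract a single harmonic. A laminar flow $\cos Z$ is close in $L^2$ to a steady flow containing narrow ``mirrors'', at which the pressure turns the particles around. Such mirrors act as a polarizer and rotate the direction of the oscillation. Three shears then restore the profile $g$.

Third, the new jets are given the sign for which the Burgers shock moves away from the wall. They spread over the length $Kh$, and a second conversion turns them back toward the wall. Since the durations of the cycles form a geometric series, an arbitrarily thin disturbance reaches a thickness of order $T$ by time $T$.

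Section \ref{sec:prelim} contains the basic tools. Section \ref{sec:jets} constructs the jet flows and estimates their friction. Section \ref{sec:conv} proves the conversion result. Section \ref{sec:cycle} assembles the cycle and proves Theorem \ref{thm:main}. Section \ref{sec:upper} proves Proposition \ref{prop:upper} and Corollary \ref{cor}.

\section{Preliminaries}\label{sec:prelim}

A \emph{path} on $[0,\tau]$ is a pair $(u,p)$ with
\[
 u\in H^1(0,\tau;L^2)\cap L^2(0,\tau;H^2\cap H_0^1),\qquad \operatorname{div}u=0,\qquad \nabla p\in L^2(0,\tau;L^2).
\]
Its \emph{residual} $F$ is the left-hand side of the momentum equation in \eqref{NS}. For arbitrary $v,w\in L^2(\Omega)^3$, the \emph{cost} of passing from $v$ to $w$ in time $\tau$ is
\[
 d_\tau(v,w)=\inf_{(u,p)}\Big(\|u(0)-v\|+\|F\|_{L^1(0,\tau;L^2)}+\|u(\tau)-w\|\Big).
\]
We also put $d_*(v,w)=\inf_{\tau>0}(\tau+d_\tau(v,w))$.

\begin{lemma}[Gluing]\label{lem:glue}
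Let $t_0<\dots<t_n$ and $\delta>\sum_{j=1}^nd_{t_j-t_{j-1}}(v_{j-1},v_j)$. There is a smooth solution of \eqref{NS} on $[t_0,t_n]$ with
\[
 \|u(t_0)-v_0\|+\|F\|_{L^1L^2}+\|u(t_n)-v_n\|<\delta,\qquad \max_j\|u(t_j)-v_j\|<\delta .
\]
In particular, $d_*$ satisfies the triangle inequality.
\end{lemma}

\begin{proof}
The end values and the residual depend continuously on the path in the norms above. We may therefore choose nearly optimal paths $u^j$ on $[t_{j-1},t_j]$ that have smooth pressures and are finite combinations of Stokes eigenfunctions with smooth coefficients. Extend $u^j$ slightly beyond $t_j$. On $[t_j,t_j+\epsilon]$ use $(1-\xi(t))u^j+\xi(t)u^{j+1}$, and likewise for the pressure, where $\xi$ increases smoothly from $0$ to $1$. This adds at most $\|u^j(t_j)-u^{j+1}(t_j)\|+O(\epsilon)$ to $\|F\|_{L^1L^2}$. That jump is at most $\|u^j(t_j)-v_j\|+\|v_j-u^{j+1}(t_j)\|$, which is already counted in the costs.
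\end{proof}

\begin{lemma}[The jet profile]\label{lem:g}
There are an even $g\in H^2(\T)$ and an odd $G\in H^3(\T)$ such that
\begin{equation}\label{g}
 G'=g,\qquad g^2-Gg'=g+6,\qquad \|g\|_\infty=3,\qquad \av{g^2}=3,\qquad \hat g(1)>0 .
\end{equation}
\end{lemma}

\begin{proof}
Define $C_g$ by $C_g\int_{-2}^3(3-s)^{-2/5}(s+2)^{-3/5}ds=\pi$. Let $g$ be the strictly decreasing solution on $[0,\pi]$, from $g(0)=3$ to $g(\pi)=-2$, of
\[
 g'=-C_g^{-1}(3-g)^{2/5}(g+2)^{3/5},\qquad\text{and set}\qquad G=C_g(3-g)^{3/5}(g+2)^{2/5}.
\]
Then $Gg'=-(3-g)(g+2)$ and $dG/dg=-gG/((3-g)(g+2))$. These give the first two identities. Both $G$ and $g'$ vanish at $0$ and $\pi$, so we can extend $g$ evenly and $G$ oddly. Since $|g''|\le C(3-g)^{-1/5}$,
\[
 \int_0^\pi|g''|^2dZ\le C\int_{-2}^3(3-s)^{-4/5}(s+2)^{-3/5}ds<\infty .
\]
Averaging the second identity gives $2\av{g^2}=6$. Finally, $\hat g(1)=-\av{g'\sin Z}>0$.
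\end{proof}

We shall use the inequality
\begin{equation}\label{GN}
 \|f_y^2\|\le3\|f\|_\infty\|f_{yy}\|,
\end{equation}
which follows by integration by parts when $f$ vanishes at the ends of the interval.

\begin{lemma}[Spreading of a Burgers wave]\label{lem:burgers}
Fix $0<\delta<b$ and $M,\tau>0$. Let $\phi_0\ge0$ be smooth and supported in $[\delta,b]$, with
\[
 \int\phi_0=M,\qquad \|\phi_0\|_\infty=O(1),\qquad \|\partial_y^j\phi_0\|=O(\nu^{1/2-j})\quad(j=1,2).
\]
The solution of $\phi_t+\phi\phi_y=\nu\phi_{yy}$ on $[0,\tau]\times\R$ with datum $\phi_0$ satisfies $0\le\phi\le\|\phi_0\|_\infty$ and has the following properties.
\begin{enumerate}
\item[(i)] $\|\partial_y^j\phi\|_{L^2L^2}=O(\nu^{1/2-j})$ for $j=1,2,3$.
\item[(ii)] For each $\epsilon>0$, $\phi$ is exponentially small in $1/\nu$, uniformly for $y\notin(\delta-\epsilon,\,b+\sqrt{2M\tau}+\epsilon)$.
\item[(iii)] $\phi\ge(y-b)/t-o(1)$, uniformly on compact subsets of $\{b<y<\sqrt{2Mt}\}$.
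\end{enumerate}
\end{lemma}

\begin{proof}
The pointwise bound is the maximum principle, and the energy identity gives (i) for $j=1$. The other two cases follow in turn from \eqref{GN} and
\[
 \tfrac d{dt}\|\partial_y^j\phi\|^2+\nu\|\partial_y^{j+1}\phi\|^2\le C\nu^{-1}\|\phi\|_\infty^2\|\partial_y^j\phi\|^2,\qquad j=1,2.
\]
The Cole--Hopf formula \cite{Hopf} reads
\[
 \phi(t,y)=\frac{\int\phi_0\mathcal K\,ds}{\int\mathcal K\,ds}=\frac{\int\frac{y-s}t\mathcal K\,ds}{\int\mathcal K\,ds},\qquad
 \mathcal K(s)=\exp\Big(-\frac{(y-s)^2}{4\nu t}-\frac1{2\nu}\int_{-\infty}^s\phi_0\Big).
\]
If $y\le\delta-\epsilon$, then $\int\mathcal K\ge\sqrt{\pi\nu t}$ and $\int\phi_0\mathcal K\le Me^{-\epsilon^2/4\nu t}$. If $y\ge b+\sqrt{2M\tau}+\epsilon$, both bounds hold with an additional factor $e^{-M/2\nu}$. This proves (ii). In the region of (iii),
\[
 \int_0^\delta\mathcal K\ge\delta e^{-y^2/4\nu t},\qquad \int_b^\infty(1+|y-s|)\mathcal K=O(e^{-M/2\nu}).
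\]
Since $y^2<2Mt$, the range $s>b$ is negligible in the second formula for $\phi$. On the remaining range, $y-s\ge y-b$.
\end{proof}

\section{Construction of the jet flows}\label{sec:jets}

From now until the end of Section \ref{sec:cycle} we assume \eqref{regime} and normalize $U(0)=1$. This is achieved by a reflection in $x$ and by rescaling velocity, time and viscosity with $|U(0)|$.

\subsection{The cross-flow and its residual}

\begin{definition}
An \emph{amplitude} is a uniformly bounded sequence of smooth functions $f$ on a fixed set $[0,\tau]\times[0,1]$ that vanish at $y=0$ and for $y\ge Y$, with $Y<1$ fixed, and satisfy
\begin{gather}
 \|f_t+ff_y-\nu f_{yy}\|_{L^2L^2}=o(1),\qquad \|f_{ty}\|_{L^2L^2}=O(\nu^{-3/2}),\label{A1}\\
 \|\partial_y^jf\|_{L^2L^2}=O(\nu^{1/2-j})\qquad(j=1,2,3),\label{A2}\\
 |f_y|+\nu|f_{yy}|+\nu|f_{ty}|=O(\nu^{-1})\qquad\text{for }y\le2\nu .\label{A3}
\end{gather}
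\end{definition}

The cross-flow $\bv^0=(fg,-\ell f_yG)$, with components in the directions $(y,z)$, slips at $y=0$. To correct this, write $G=\sum_{m\ge1}G_m\sin mZ$ and set
\begin{gather*}
 \mathcal H(s,Z)=\sum_{m\ge1}m^{-1}G_me^{-ms}\sin mZ,\\
 \psi=\ell^2f_y(t,0)\chi(y/\nu)\big(\mathcal H(y/\ell,Z)-\mathcal H(0,Z)\big),\qquad \bv^1=(\partial_z\psi,-\partial_y\psi).
\end{gather*}
Since $\partial_s\mathcal H(0,Z)=-G$, the divergence-free field $\bv=(v_2,v_3)=\bv^0+\bv^1$ vanishes on both walls. Given an even function $\theta_0(y,Z)$ with $|\theta_0|\le\|U\|_\infty$, let $\theta$ solve
\begin{equation}\label{theta}
 \theta_t+\bv\cdot\nabla\theta=\nu\theta_{yy}+\tilde\kappa\theta_{ZZ},\qquad \theta|_{y=0,1}=0,\qquad \theta(0)=\theta_0 .
\end{equation}
The solution is again $2\pi$-periodic and even in $Z$. We write $\theta^*$ for the solution with $\theta_0\equiv1$, and $\sigma=1-\theta^*\in[0,1]$.

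\begin{lemma}[Cost of a jet flow]\label{lem:cost}
Uniformly for $t\in(0,\tau]$,
\[
 d_t\big((\theta_0,f(0)g),\,(\theta(t),f(t)g)\big)\le C\kappa\|f\|_{L^1L^2}+o(1).
\]
\end{lemma}

\begin{proof}
By $L^2$ contraction for \eqref{theta}, we may assume that $\theta_0$ is smooth and vanishes near the walls. Then $u=(\theta,\bv)$ has the regularity of a path, because $G\in H^3$. It is independent of $x$, and its first residual is zero. By \eqref{A1} and \eqref{A2} we have $\sup_t\|f_y\|=O(\nu^{-1})$, so $\bv-(fg,0)=O(\ell/\nu)$ in $L^\infty L^2$.

\textit{Step 1: the main part.} Take $p=-3f^2$. By \eqref{g}, the two residuals of $\bv^0$ are
\begin{gather*}
 (f_t+ff_y-\nu f_{yy})g-\tilde\kappa fg'',\\
 \ell\big((\nu f_{yyy}-f_{ty})G+(f_y^2-ff_{yy})gG+\tilde\kappa f_yg'\big).
\end{gather*}
The first has $L^1L^2$ norm at most $C\kappa\|f\|_{L^1L^2}+o(1)$. By \eqref{A1}, \eqref{A2} and \eqref{GN}, the second is $O(\ell\nu^{-3/2})=o(1)$.

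\textit{Step 2: the corrector.} The field $\bv^1$ is supported in $y\le2\nu$. The derivatives of $\mathcal H$ of order at most two are $O(e^{-s})$, since $\sum m|G_m|<\infty$. Put $E=e^{-y/\ell}+\ell/\nu$. For $y\le2\nu$, \eqref{A3} gives
\begin{gather*}
 |\bv^1|+\nu|\partial_t\bv^1|=O(\ell/\nu),\quad |v_3^1|=O(\ell E/\nu),\quad |\partial_y\bv^1|=O(E/\nu),\quad |\partial_z\bv^1|=O(1/\nu),\\
 |v_2^0|=O(y/\nu),\quad |v_3^0|=O(\ell/\nu),\quad |\partial_y\bv^0|=O(1/\nu),\quad |\partial_z\bv^0|=O\big((y+\ell)/(\nu\ell)\big).
\end{gather*}
In this strip $(y+\ell)E=O(\ell)$. Hence
\begin{equation}\label{cross}
 |\partial_t\bv^1|+|\bv^0\cdot\nabla\bv^1|+|\bv^1\cdot\nabla\bv^0|+|\bv^1\cdot\nabla\bv^1|=O(\ell\nu^{-2}),
\end{equation}
which contributes $O(\ell\nu^{-3/2})$ in $L^2$. Also $\|\tilde\kappa\partial_Z^2\bv^1\|=O(\ell/\nu)$.

It remains to treat $\nu\partial_y^2\bv^1$. Split $\psi$ according to
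\[
 \chi\cdot(\mathcal H-\mathcal H|_{s=0})=\mathcal H-\chi\mathcal H|_{s=0}-(1-\chi)\mathcal H .
\]
The first term is harmonic in $(y,z)$ and has zero mean in $z$. It therefore generates a gradient, which we absorb into the pressure. The second contributes $O(\ell\nu^{-2})$ on $y\le2\nu$. The third contributes $O(\ell^{-C}e^{-\nu/\ell})=o(1)$, because $\nu/\ell\ge\ell^{-1/3}$ for large $k$.
\end{proof}

\subsection{Estimates for the streamwise velocity}

By the maximum principle and the energy identity,
\begin{equation}\label{energy}
 |\theta|\le\|U\|_\infty,\qquad \|\theta(t)\|^2+2\int_0^t\big(\nu\|\theta_y\|^2+\tilde\kappa\|\theta_Z\|^2\big)\,ds=\|\theta_0\|^2 .
\end{equation}

\begin{lemma}[Localization]\label{lem:loc}
Suppose that $f=0$ for $y\ge Y$, and fix $Y'\in(Y,1)$. The following hold uniformly in $t\le\tau$.
\begin{enumerate}
\item[(i)] $\int_0^Y\av{|\theta-\theta^*|}\,dy\le\int_0^{Y'}\av{|\theta_0-1|}\,dy+o(1)$.
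\item[(ii)] $\int_Y^1\av\sigma\,dy=o(1)$. If $\int_Y^1\av{|\theta_0-U|}\,dy=o(1)$, then $\int_Y^1\av{|\theta-U|}\,dy=o(1)$.
\item[(iii)] If $f$ vanishes in a fixed neighborhood of $y=0$, then $\int_0^1\av\sigma\,dy=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi(y)\ge0$ be a fixed smooth function with $\xi'\bv=0$. Let $q$ be bounded and solve the differential equation in \eqref{theta} up to a source $O(\nu)$ on the support of $\xi$. Multiplication by $\xi\operatorname{sign}q$ gives $\frac d{dt}\int\xi|q|\le O(\nu)$, provided that $q=0$ at any wall near which $\xi$ does not vanish.

For (i), take $q=\theta-\theta^*$ and $0\le\xi\le1$, equal to $1$ on $[0,Y]$ and supported in $[0,Y')$. For (ii), take $q=\sigma$ or $q=\theta-U$ and $\xi\in C_c^\infty((Y,1))$. For (iii), take $q=\sigma$ and $\xi\in C_c^\infty((0,1))$ equal to $1$ on the support of $\bv$. In the last two cases let $\xi$ increase to $1$, and use the boundedness of $q$ on the remaining strips.
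\end{proof}

\subsection{Friction of jets that hit the wall}

Fix a smooth nonincreasing $\varphi_0$ that equals $1$ for $y\le6$ and $0$ for $y\ge7$. The solution of $\varphi_t=\varphi\varphi_y$ with this datum is smooth for all $t\ge0$, since its characteristics diverge. For $t\le4$ it equals $1$ on $y\le2$ and $0$ on $y\ge7$. Let
\[
 S_\nu(t,y)=\frac{\sinh(y/2\nu)}{\cosh(y/2\nu)+e^{(2-t)/4\nu}} .
\]
The function $-S_\nu$ solves the viscous Burgers equation: it is the Cole--Hopf transform of $e^{t/4\nu}\cosh(y/2\nu)+e^{1/2\nu}$. It describes a shock at $y=(1-t/2)_+$, which reaches the wall at $t=2$ and stays there. For $0<A\le1$ and $0<h<1/15$ define
\begin{equation}\label{fh}
 f^h(t,y)=-A\,(\varphi S_{\nu/(Ah)})(At/h,\,y/h),\qquad 0\le t\le4h/A .
\end{equation}
As a function of $(t/\nu,y/\nu)$, $S_\nu$ has bounded derivatives, which decay exponentially away from the shock. For $y\le2h$ the Burgers residual of $f^h$ is zero. For $y\ge2h$ it is $O(\nu)$, since the factor $S$ is exponentially close to $1$ there. Thus $f^h$ is an amplitude, and $\sup_t\|f^h_y\|=O(\nu^{-1/2})$.

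As $\nu\to0$, $\varphi S_\nu$ converges to $\varphi\mathbf 1_{\{y>(1-t/2)_+\}}$ in $L^\infty_tL^2_y$. The squared $L^2$ norm of this limit decreases at the rate $1/6$ for $t<2$ and $2/3$ for $t>2$. Therefore
\begin{equation}\label{drop}
 \|f^h(0)g\|^2-\|f^h(t)g\|^2\ge\tfrac12A^3t-o(1).
\end{equation}

\begin{proposition}[Creation of streaks]\label{prop:wall}
There is an absolute constant $\gamma\in(0,1)$ with the following property. If $f=f^h$ and $\kappa\le A$, then for large $k$ the inequality
\[
 \int_0^{7h}[\theta^*(t,y)]\,dy\ge2\gamma h
\]
holds on a set of times $t\le4h/A$ of measure at least $2\gamma h/A$.
\end{proposition}

\begin{proof}
Use the variables $At/h$ and $y/h$, and rename $\nu/(Ah)$ as $\nu$. This reduces us to $A=h=1$ on the interval $0<y<1/h$, with diffusivity $\kappa'=\tilde\kappa h/A\le1$ in $Z$. Put $\mu=\sup_{t\le4}\int\av\sigma\,dy$. Since $1-(\theta^*)^2\le2\sigma$, \eqref{energy} gives
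\begin{equation}\label{mu}
 \nu\int_0^4\|\theta^*_y\|^2dt\le\mu .
\end{equation}

\textit{Step 1: the momentum loss $\mu$ is not small.} Let $q(y)=-\tanh(y/2\nu)$ and $\Phi=\chi(y)q(y)g(Z)$. For $3\le t\le4$ and $y\le2$, the difference $f-q$ and its derivatives are exponentially small. By \eqref{g} and the estimates leading to \eqref{cross},
\[
 \bv\cdot\nabla\Phi=\chi qq'(g+6)+\chi'q^2g^2+o(1)\qquad\text{in }L^1 .
\]
Testing \eqref{theta} with $\Phi$ gives
\[
 \Big[\int\theta^*\Phi\Big]_{t=3}^{t=4}
 =\int_3^4\!\!\int\Big(\theta^*\chi qq'(g+6)+\theta^*\chi'q^2g^2-\nu\theta_y^*\Phi_y+\kappa'\theta^*\Phi_{ZZ}\Big)+o(1).
\]
Since $\av\Phi=0$, the left-hand side is bounded in modulus by $C\mu$, and the last term by $C\sup_t\|\sigma\|\le C\sqrt\mu$. The second term differs from $-3$ by at most $C\mu+o(1)$.

For the first term, the boundary condition gives $|\theta^*|\le\sqrt y\,\|\theta_y^*\|_{L^2_y}$, and $\int\sqrt y\,|q'|\,dy\le C\sqrt\nu$. For the third, $\|\Phi_y\|\le C\nu^{-1/2}$. By \eqref{mu}, both are bounded by $C\sqrt\mu$. Thus
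\[
 3\le C(\mu+\sqrt\mu)+o(1).
\]
With Lemma \ref{lem:loc}(ii), this yields an absolute $c_1>0$ and a time $t_1\le4$ with $\int_0^7\av{\sigma(t_1)}\,dy\ge c_1$.

\textit{Step 2: the lost momentum is carried by streaks.} Since $0\le\sigma\le1$, we have $\int_0^7y\av{\sigma(t_1)}\,dy\ge c_1^2/2$. Choose a smooth $\xi\ge0$, equal to $y$ on $[0,7]$ and supported in $[0,8)$. Then
\[
 \frac d{dt}\int\xi\av\sigma\,dy=\int_0^7f\av{g\sigma}\,dy+o(1).
\]
The Fourier series of $g$ converges absolutely, so $|\av{g\sigma}|\le C[\sigma]=C[\theta^*]$. As $|f|\le1$, we obtain $\int_0^4\int_0^7[\theta^*]\,dy\,dt\ge c_2$ for an absolute $c_2\in(0,1)$. The inner integral is at most $7$, so the claim holds with $\gamma=c_2/22$.
\end{proof}

\section{Conversion of streaks into jets}\label{sec:conv}

Put $c_0=1/(24\pi)$. This section proves the following result.

\begin{proposition}[Instantaneous conversion]\label{prop:conv}
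Let $a(y,Z)\in\R^2$ be even in $Z$, with $\av{a_2}=0$, and let $\phi(y)$ be real valued. Both may depend on $k$. Assume that
\begin{gather*}
 \|a\|_\infty+\|\phi\|_\infty+\|a_Z\|+\nu^{1/2}\big(\|a_y\|+\|\phi'\|\big)=O(1),\\
 \big\|(|\phi|-c_0[a])_+\big\|=o(1).
\end{gather*}
Then $d_*\big(a,(\av{a_1},\phi g)\big)\to0$.
\end{proposition}

\subsection{Reduction to plane motions}

A \emph{profile} is a function $a\in L^2(\T;\R^2)$ of $Z$ with $\av{a_2}=0$. Divide $(0,1)$ into cells of length $\rho=1/\lceil\nu^{-3/4}\rceil$. A \emph{step field} is a function of $(y,Z)$ that equals a profile on each cell.

For profiles $a,b$ we write $a\leadsto b$ if the following holds. Whenever $v^k$ are step fields with values in a fixed finite set of profiles, and $w^k$ arises from $v^k$ by replacing $a$ with $b$ on some of the cells, we have $d_*(v^k,w^k)\to0$. This relation is transitive by Lemma \ref{lem:glue}. It is closed under $L^2$ limits of the pair $(a,b)$, because $d_*$ is $1$-Lipschitz in each argument.

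Fix a unit vector $n\in\R^2$ with $n_2\ne0$, and $\beta>0$. A \emph{plane motion} consists of smooth functions $W(s,X,Z)\in\R^2$, $V(s,X,Z)\in\R$ and $P(s,X)\in\R$ on $[0,s_1]\times\T^2$, for some $s_1>0$, such that
\[
 \partial_X(W\cdot n)+\partial_ZV=0,\qquad \int_{\T^2}W_2=0 .
\]
Its residual is
\[
 R=W_s+(W\cdot n)W_X+VW_Z+nP_X-\beta W_{XX}.
\]
No equation is imposed on $V$. For $a,b\in L^2(\T^2;\R^2)$ define
\[
 d^{n,\beta}(a,b)=\inf\big(\|W(0)-a\|+\|R\|_{L^1L^2}+\|W(s_1)-b\|\big),
\]
the infimum being over all plane motions of any duration. The interpolation used in Lemma \ref{lem:glue} shows that $d^{n,\beta}$ satisfies the triangle inequality.

\begin{lemma}[Transfer to the channel]\label{lem:transfer}
If $a,b$ are profiles and $\inf_{\beta>0}d^{n,\beta}(a,b)=0$, then $a\leadsto b$.
\end{lemma}

\begin{proof}
Given $\epsilon>0$, fix $\beta$ and a plane motion from $a$ to $b$ of cost less than $\epsilon$. Assign it to the cells that are to be changed. To every other cell assign the stationary motion $W=a'(Z)$, $V=P=0$, where $a'$ is a smooth profile within $\epsilon$ of the value on that cell. Its residual is zero. Only finitely many motions occur, and they do not depend on $k$.

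Let $\nu_n=\nu_1n_1^2+\nu n_2^2$, which lies between $n_2^2\nu$ and $\nu$. Choose $\lambda=(1+o(1))\nu_n/\beta$ with $n_1/\lambda\in\mathbb Z$, and put
\[
 s=t/\lambda,\qquad X=(n_1x+n_2y)/\lambda .
\]
The field $u=(W,\ell V/\lambda)$ is periodic in $x$ and $z$ and is divergence free. With $p=P$, its first two residuals are
\[
 \lambda^{-1}\big(R+(\beta-\nu_n/\lambda)W_{XX}\big)-\tilde\kappa W_{ZZ},
\]
and its third residual is $O(\ell\lambda^{-2})$.

We now cut this field off in each cell. In the variables $(x/\lambda,y/\lambda,Z)$, the divergence-free field $(W,V)$ equals $\bar W(s)+\operatorname{curl}\Psi$. Here $\bar W$ is its mean, whose second component is zero, and $\Psi$ is a smooth periodic function of $(X,Z)$. Let $\xi(y)$ be compactly supported in the cell and equal to $1$ at distance at least $\lambda$ from its ends, with $\xi^{(j)}=O(\lambda^{-j})$. Replace $(W,V)$ by $\xi\bar W+\operatorname{curl}(\xi\Psi)$ and $P$ by $\xi P$. Summing over the cells gives a smooth no-slip path of duration $\lambda s_1=o(1)$.

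The cutoffs act on a set of measure $O(\lambda/\rho)=o(1)$, where the velocity is $O(1)$ and the residual is $O(1/\lambda)$. They therefore add $O((\lambda/\rho)^{1/2})$ to the cost. The period of $X$ in $y$ is $o(\rho)$, so mean squares over a cell are at most $1+o(1)$ times those over $\T^2$. Since $\ell/\lambda\to0$, the total cost is at most $C\epsilon+o(1)$.
\end{proof}

\subsection{Three conversions of profiles}

We first record two operations of zero cost, valid for every $\beta$, on states $W\in L^2(\T^2;\R^2)$ with $\int W_2=0$. By approximation it suffices to check them for smooth data.

\emph{Tilting.} If $\av{W\cdot n}$ is independent of $X$ and $\zeta(X)$ is measurable, one can pass from $W$ to $W(X,Z-\zeta(X))$. Indeed, use $W(X,Z-s\zeta(X)/s_1)$ with $P=0$ and $V=\zeta/s_1+V'$, where $V'$ is the solution of the divergence constraint with $\av{V'}=0$. The terms of order $1/s_1$ cancel in $R$, so the cost is $O(s_1)$.

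\emph{Averaging.} If $W\cdot n$ depends only on $Z$, one can pass from $W$ to $\int_\T W\,dX$. Indeed, keep $W\cdot n$ fixed and take $V=P=0$. Let the perpendicular component solve $\vartheta_s+(W\cdot n)\vartheta_X=\beta\vartheta_{XX}$. Then $R=0$, and $\vartheta$ converges to its $X$-average as $s\to\infty$.

\begin{lemma}\label{lem:three}
Let $m\ge1$, $\alpha\in\R^2$ and $\bar a\in\R e_1$.
\begin{enumerate}
\item[(i)] (Filter) If $a$ is an even profile, then $a\leadsto\av a+\hat a(m)\cos mZ$.
\item[(ii)] (Polarizer) If $|n|=1$ and $n_2\ne0$, then $\bar a+\alpha\cos mZ\leadsto\bar a+\frac12(\alpha\cdot n)n\cos mZ$.
\item[(iii)] (Shaping) If $|\Gamma(Z)|\le1$ and $\av\Gamma=0$, then $\bar a+\alpha\cos mZ\leadsto\bar a+\pi^{-1}\alpha\,\Gamma(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding $\bar a$ to a plane motion and replacing $X$ by $X-(\bar a\cdot n)s$ does not change its cost between profiles. We may thus assume that all means are zero. In each case we apply Lemma \ref{lem:transfer}.

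\textit{Step 1: the filter.} Take $n=e_2$. Tilt $a$ by a function $\zeta$ whose distribution on $\T$ is $(1+\cos mZ)\,dZ$. The $X$-average of the result is $\hat a(m)\cos mZ$. Approximate the tilted state by a smooth $W^0$ with $\av{W^0}=0$, and let $W=e^{\beta s\partial_X^2}W^0$. Take $P=0$, and let $V$ solve the constraint with $\av V=0$. Then
\[
 R=W_2W_X+VW_Z=O(e^{-\beta s}),
\]
with a constant independent of $\beta$. Hence $\|R\|_{L^1L^2}=O(1/\beta)$, while $W$ converges to the $X$-average of $W^0$. Let $\beta\to\infty$ and then refine the approximation.

\textit{Step 2: the polarizer.} Write $\alpha=\alpha_nn+\alpha_\perp n^\perp$. By closedness, and after changing the sign of $n$ if necessary, we may assume $\alpha_n>0$. Let $r_*$ be smooth and even, with $r_*(0)=0$, $r_*'>0$ on $(0,1)$ and $r_*=1$ on $[1,\infty)$. For small $\delta$, put $r(X)=r_*(X/\delta)$ on $[-\pi,\pi]$. The functions
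\[
 w=\alpha_nr\cos mZ,\qquad V=-\frac{\alpha_n}{m}r'\sin mZ,\qquad P=-\tfrac12\alpha_n^2r^2
\]
satisfy $w_X+V_Z=0$ and $ww_X+Vw_Z+P_X=0$. Moreover $\|w-\alpha_n\cos mZ\|=O(\sqrt\delta)$.

Let $\vartheta$ be transported by $(w,V)$ from the datum $\alpha_\perp\cos mZ$ until the time
\[
 s_1=2\pi t_0/\alpha_n,\qquad t_0=3\pi/16<1 .
\]
Then $W=wn+\vartheta n^\perp$ is a plane motion with $R=-\beta W_{XX}$. For fixed $\delta$, this residual tends to zero with $\beta$.

Trajectories of $(w,V)$ satisfy $\ddot X=\alpha_n^2rr'$. Outside the strip $|X|<\delta$ they have constant $Z$ and velocity $\alpha_n\cos mZ$. A trajectory entering the strip with $0<|\cos mZ|<1$ has too little energy to cross it. By scaling, it leaves after a time proportional to $\delta$, with $\dot X$ reversed and hence with $\cos mZ$ reversed.

Now follow a trajectory backward from $(X,Z)$ at time $s_1$. As $\delta\to0$ it travels the distance $2\pi t_0|\cos mZ|<2\pi$, so it is reflected at most once. For fixed $Z$, it is reflected for a proportion $t_0|\cos mZ|$ of the values of $X$. By bounded convergence, $\vartheta(s_1)$ tends in $L^2$ to a function whose $X$-average is $\alpha_\perp(1-2t_0|\cos mZ|)\cos mZ$. Averaging gives
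\[
 \alpha\cos mZ\leadsto b:=\big(\alpha_nn+\alpha_\perp(1-2t_0|\cos mZ|)n^\perp\big)\cos mZ .
\]
Since $\av{|\cos mZ|^3}=4/(3\pi)$, our choice of $t_0$ gives $\hat b(m)=\frac12\alpha_nn$. Apply (i) to $b$.

\textit{Step 3: shaping.} By closedness we may assume $\alpha_1\ne0$. Choose $n\perp\alpha$, so that $n_2\ne0$, and consider states $\vartheta(X,Z)\alpha$. For smooth $\vartheta$ and smooth $q(Z)$ with $\av q=0$, use
\[
 W=\epsilon q(Z)n+\vartheta(X-\epsilon sq(Z),Z)\alpha,\qquad V=P=0,\qquad 0\le s\le1/\epsilon .
\]
This passes from $\vartheta$ to $\vartheta(X-q(Z),Z)$ at cost $O(\epsilon+\beta/\epsilon)$. The cost of this shear thus tends to zero with $\beta$. By approximation the same holds for every measurable $q:\T\to\T$, since such a map has a bounded real representative of mean zero.

Let $\omega=\arccos\Gamma$. A tilt turns $\cos mZ$ into $\cos(X+mZ)$, and a shear turns this into $\cos(X+\omega(Z))$. Tilt again, with $\zeta=0$ on $(-\pi/2,\pi/2)$ and $\zeta=jX$ on $(\pi/2,3\pi/2)$, and then average. The result is
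\[
 \frac1\pi\Gamma(Z)+\varrho_j(Z),\qquad
 \varrho_j=\frac1{2\pi}\operatorname{Re}\int_{\pi/2}^{3\pi/2}e^{iX}e^{i\omega(Z-jX)}\,dX .
\]
All these operations preserve the mean, so $\av{\varrho_j}=0$. The integral multiplies each nonconstant Fourier mode of $e^{i\omega}$ by a factor $O(1/j)$, uniformly in the mode. Hence $\|\varrho_j\|\to0$, and (iii) follows.
\end{proof}

\begin{corollary}\label{cor:profile}
If $a$ is an even profile and $\phi\in\R$ satisfies $|\phi|\le c_0[a]$, then $a\leadsto(\av{a_1},\phi g)$.
\end{corollary}

\begin{proof}
Choose $m$ with $|\hat a(m)|=[a]$ and apply the filter. If $[a]=0$, we are done. Otherwise choose a unit vector $n$ making an angle of at most $\pi/4$ with each of the lines $\R\hat a(m)$ and $\R e_2$. Apply the polarizer with $n$ and then with $e_2$. The oscillating part becomes $\alpha'e_2\cos mZ$ with $|\alpha'|\ge[a]/8$. Finally apply shaping with $\Gamma=\pi\phi g/\alpha'$, which satisfies $|\Gamma|\le24\pi c_0=1$.
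\end{proof}

\subsection{Proof of Proposition \ref{prop:conv}}

\begin{proof}
Replacing $a$ and $\phi$ by their cell averages changes them by $O(\rho\nu^{-1/2})=o(1)$ in $L^2$. Truncating the cosine series of $a$ at frequency $J$ changes it by $O(1/J)$. The resulting profiles lie in a fixed bounded subset of a finite-dimensional space. Hence, given $\epsilon>0$, there are a step field $\tilde a$ with even values and a step function $\tilde\phi$, both taking values in finite sets independent of $k$, such that
\[
 \|a-\tilde a\|+\|\phi-\tilde\phi\|\le\epsilon\qquad\text{for large }k .
\]
For each $y$ we have $|[a]-[\tilde a]|\le\|a-\tilde a\|_{L^2(\T)}$. Truncating $\tilde\phi$ so that $|\tilde\phi|\le c_0[\tilde a]$ therefore changes it by at most $\epsilon+o(1)$, and it still takes values in a fixed finite set.

Apply Corollary \ref{cor:profile} to each of the finitely many values of $(\tilde a,\tilde\phi)$ in turn, on the cells where that value is taken. This gives $d_*(\tilde a,(\av{\tilde a_1},\tilde\phi g))\to0$. Thus $\limsup d_*(a,(\av{a_1},\phi g))\le C\epsilon$, and $\epsilon$ is arbitrary.
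\end{proof}

\section{The regeneration cycle}\label{sec:cycle}

The constant $\gamma$ in Proposition \ref{prop:wall} does not depend on $A$. We can therefore fix the absolute constants
\[
 \eta=\frac\gamma4,\qquad K=\frac{30}\eta,\qquad A=\frac{c_0^2\gamma\,\hat g(1)}{512K},
\]
and use this $A$ in \eqref{fh}. Assume $\kappa\le A$, and put $h_*=\eta/(225(1+\|U'\|_\infty))$. Since $U(0)=1$,
\begin{equation}\label{Uflat}
 \int_0^{15h}|U-1|\,dy\le\tfrac12\eta h\qquad\text{for }h\le h_* .
\end{equation}

\begin{definition}
Let $h\le h_*$. A sequence of states $(\theta_0(y),f^h(0,y)g(Z))$ is \emph{prepared at scale $h$} if, for large $k$,
\[
 |\theta_0|\le\|U\|_\infty,\qquad \int_0^{14h}|\theta_0-1|\,dy\le\eta h,\qquad \int_{13h}^1|\theta_0-U|\,dy=o(1).
\]
\end{definition}

\subsection{The wall stage}

\begin{lemma}\label{lem:stage1}
Let $a^0$ be prepared at scale $h$. There are times $\tau_1\le4h/A$ and states $a=(\theta,f^h(\tau_1)g)$ with $d_{\tau_1}(a^0,a)\le C\kappa+o(1)$ and the following properties for large $k$. The function $\theta$ is even in $Z$, $|\theta|\le\|U\|_\infty$, and
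\begin{gather}
 \|a_Z\|+\nu^{1/2}\|a_y\|=O(1),\qquad \int_0^{7h}[\theta]\,dy\ge\gamma h,\label{s1}\\
 \int_0^{13h}\av{|\theta-1|}\,dy\le14h,\qquad \int_{13h}^1\av{|\theta-U|}\,dy=o(1),\label{s2}\\
 \int_0^{13h}(U-\av\theta)\,dy\ge\gamma h,\qquad \|a^0\|^2-\|a\|^2\ge\tfrac12\gamma A^2h-o(1).\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
Run the jet flow with amplitude $f^h$. Among the times given by Proposition \ref{prop:wall}, those with $t\ge\gamma h/A$ form a set of measure at least $\gamma h/A$. By \eqref{energy} and Chebyshev's inequality, this set contains a time $\tau_1$ at which the first bound in \eqref{s1} holds. Lemma \ref{lem:cost} bounds the cost.

At this time $\int_0^{7h}\av\sigma\,dy\ge\int_0^{7h}[\theta^*]\,dy\ge2\gamma h$. Lemma \ref{lem:loc}(i), with $Y=13h$ and $Y'=14h$, gives
\[
 \int_0^{13h}\av{|\theta-\theta^*|}\,dy\le\eta h+o(1).
\]
Together with $0\le\sigma\le1$, \eqref{Uflat} and Lemma \ref{lem:loc}(ii), these bounds give the remaining assertions in \eqref{s1} and \eqref{s2}, and the first in \eqref{s3}. The energy drop follows from \eqref{energy} and \eqref{drop}.
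\end{proof}

\subsection{The spreading stage}

\begin{lemma}\label{lem:stage2}
Let $a$ be as in Lemma \ref{lem:stage1}, and suppose that $h'=Kh\le h_*$. From $a$ one can reach a sequence of states prepared at scale $h'$ in time at most $Ch$ and at cost at most $C\kappa\|U\|_\infty+o(1)$.
\end{lemma}

\begin{proof}
\textit{Step 1: conversion into outgoing jets.} Put $M=c_0\gamma h/2$. Since $[\theta]\le\|U\|_\infty$, \eqref{s1} provides a cutoff $\xi\in C_c^\infty((0,7h))$, independent of $k$, with $0\le\xi\le1$ and $\int\xi[\theta]\,dy\ge\gamma h/2$. Multiply $c_0\xi[\theta]$ by a constant in $(0,1]$ so that its integral is $M$. Mollify at scale $\nu$, and call the result $\phi_0$.

We have $\|\partial_y[\theta]\|\le\|\theta_y\|=O(\nu^{-1/2})$. Thus the mollification error is $O(\nu^{1/2})$ in $L^2$, and $\phi_0$ satisfies the assumptions of Lemma \ref{lem:burgers} with $b=7h$ and a fixed $\delta>0$. Since $[\theta]\le[a]$, Proposition \ref{prop:conv} takes $a$ to $(\av\theta,\phi_0g)$ in time $o(1)$ and at cost $o(1)$.

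\textit{Step 2: spreading.} Let $t_1=32h'^2/M\le Ch$, so that $\sqrt{2Mt_1}=8h'$. Let $\phi$ be the Burgers solution on $[0,2t_1]$. Note that $7h+8\sqrt2\,h'<12h'$. Put $f=\xi_1\phi$, where $\xi_1\in C_c^\infty((0,13h'))$ is a fixed cutoff equal to $1$ on $[\delta/2,12h']$. Its Burgers residual is
\[
 (\xi_1^2-\xi_1)\phi\phi_y+\xi_1\xi_1'\phi^2-2\nu\xi_1'\phi_y-\nu\xi_1''\phi ,
\]
which is $o(1)$ in $L^2L^2$ by Lemma \ref{lem:burgers}(i) and (ii). The bound for $f_{ty}$ follows from the equation, Lemma \ref{lem:burgers}(i) and \eqref{GN}. Hence $f$ is an amplitude. It vanishes near the wall and satisfies $|f|\le\|U\|_\infty$.

Run the corresponding jet flow from $\av\theta$, and call its first component $\tilde\theta$. By \eqref{energy}, \eqref{A2} and Chebyshev's inequality, there is $\tau_2\in[t_1,2t_1]$ at which $\tilde a=(\tilde\theta,fg)$ satisfies $\|\tilde a_Z\|+\nu^{1/2}\|\tilde a_y\|=O(1)$. By Lemma \ref{lem:cost}, the cost of reaching $\tilde a$ is at most $C\kappa\|U\|_\infty+o(1)$. Lemma \ref{lem:burgers}(iii) gives, on $[h'/2,7h']$,
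\[
 f(\tau_2,y)\ge\frac{h'/4}{2t_1}-o(1)=\frac{c_0\gamma}{512K}-o(1).
\]
Therefore $c_0[\tilde a]\ge c_0\hat g(1)f\ge A-o(1)$ on that interval.

\textit{Step 3: conversion into incoming jets.} The function $f^{h'}(0)$ is bounded by $A$, vanishes for $y\ge7h'$, and is exponentially small for $y\le h'/2$. Proposition \ref{prop:conv} therefore takes $\tilde a$ to $(\av{\tilde\theta},f^{h'}(0)g)$ in time $o(1)$ and at cost $o(1)$.

It remains to check that this state is prepared. Use Lemma \ref{lem:loc}(i) and (iii) with $Y=14h'$ and $Y'=15h'$, and then \eqref{s2} and \eqref{Uflat}:
\[
 \int_0^{14h'}\av{|\tilde\theta-1|}\,dy\le\int_0^{15h'}|\av\theta-1|\,dy+o(1)\le14h+\tfrac12\eta h'+o(1)\le\eta h' .
\]
The last inequality holds for large $k$ because $\eta h'=30h$. The condition on $(13h',1)$ follows from Lemma \ref{lem:loc}(ii), and the pointwise bound from \eqref{energy}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

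\begin{proof}
Let $C_1$ be an absolute constant such that the two stages at scale $h$ together last at most $C_1h$ for large $k$. Assume $T\le4C_1h_*$, and put
\[
 h_0=\frac T{4C_1},\qquad h_j=K^{-j}h_0 .
\]

\textit{Step 1: finitely many cycles.} Fix $N\ge1$ and $\kappa\le A$. By \eqref{Uflat}, the state $(U,f^{h_N}(0)g)$ is prepared at scale $h_N$. Its distance from $u^E$ is at most $\sqrt{21h_N}$. Starting there, apply Lemmas \ref{lem:stage1} and \ref{lem:stage2} at the scales $h_N,\dots,h_1$, and then Lemma \ref{lem:stage1} at scale $h_0$. The wall stage at scale $h_j$ ends before the time $2C_1h_j\le T/2$.

After the last wall stage, apply Proposition \ref{prop:conv} with $\phi=0$. Then run the jet flow with $f\equiv0$ until time $T$. This final flow is the heat equation in $y$ with diffusivity $\nu$, so it changes the integral of the solution over any fixed interval by $o(1)$. By \eqref{s2} and \eqref{s3}, the final state $\theta_T(y)e_1$ satisfies
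\begin{equation}\label{final}
 \int_0^{13h_0}(U-\theta_T)\,dy\ge\gamma h_0-o(1),\qquad \int_{13h_0}^1(U-\theta_T)\,dy=o(1).
\end{equation}

\textit{Step 2: the diagonal sequence.} The total cost is at most $CN\kappa\|U\|_\infty+o(1)$. Choose $\kappa=\kappa_N$ so that the first term is below $1/(2N)$. By Lemma \ref{lem:glue}, for $k\ge k_N$ there is a smooth solution with $\|F\|_{L^1L^2}\le1/N$ that passes within $1/N$ of each of the above states at the corresponding time. We take $k_N$ increasing, and so large that the finitely many terms $o(1)$ in \eqref{s3} and \eqref{final} are at most $1/N$. For $k_N\le k<k_{N+1}$, let $u^k$ be this solution. For $k<k_1$, take $u^k=0$. Since $h_N\to0$, \eqref{data} holds.

\textit{Step 3: the lower bounds.} By \eqref{final} and the Cauchy--Schwarz inequality,
\[
 \liminf\|u^k(T)-u^E\|^2\ge\gamma^2h_0/13,
\]
which is \eqref{sep}. Integrating the first equation of \eqref{NS} gives
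\[
 -\int_0^T\!\!\int_{\partial\Omega}\nu\,\partial_nu_1^k=\int_\Omega\big(u_1^k(0)-u_1^k(T)\big)+\int_0^T\!\!\int_\Omega F_1^k\ge\gamma h_0-o(1),
\]
which is \eqref{drag}.

Finally, let $t\in(0,T]$, and let $j\ge0$ be the least index with $2C_1h_j\le t$. Then $h_j\ge t/(4C_1K)$, and for large $k$ the wall stage at scale $h_j$ takes place within $[0,t]$. The solutions are bounded in $L^\infty L^2$, so the work of $F^k$ tends to zero. The energy identity on that stage and \eqref{s3} give
\[
 \liminf\mathcal D[u^k](t)\ge\tfrac14\gamma A^2h_j\ge ct .
\]
This proves \eqref{diss}. Undoing the normalization $U(0)=1$ gives the stated powers of $|U(0)|$ and the stated range of $T$.
\end{proof}

\section{Optimality of the separation rate}\label{sec:upper}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Put $\delta_i=c\sqrt{\nu_2\nu_*}/|U(i)|$ for $i=0,1$, and
\[
 B(y)=U(y)-U(0)\chi(y/\delta_0)-U(1)\chi((1-y)/\delta_1),
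\]
omitting a term if $U(i)=0$. For large $k$, $B$ vanishes on the walls, and $\|B-U\|\to0$. Let $v=u^k-Be_1$, and let $Q$ be the integrand of $\mathcal D[v]$. The energy inequality and the weak formulation tested with $Be_1$ give
\[
 \tfrac12\|v(t)\|^2+\int_0^tQ\le\tfrac12\|v(0)\|^2+\int_0^t\!\!\int_\Omega\big(F^k\cdot v-B'v_1v_2-\nu_2B'\partial_yv_1\big).
\]
Incompressibility gives $\nu_*\|\partial_yv_2\|^2\le2Q$. By the Poincar\'e inequality in the two wall strips, if $c$ is small then
\[
 \Big|\int_\Omega(B-U)'v_1v_2\Big|\le C\sum_i|U(i)|\delta_i\,\|\partial_yv_1\|\,\|\partial_yv_2\|\le\tfrac14Q .
\]
Moreover $\nu_2|\int_\Omega B'\partial_yv_1|\le\frac14Q+\nu_2\|B'\|^2$, and
\[
 \nu_2\|B'\|^2\le Cr\big(|U(0)|^3+|U(1)|^3\big)+o(1).
\]
The force term is $o(1)$, and $|\int_\Omega U'v_1v_2|\le\|U'\|_\infty\|v\|^2$. Gronwall's inequality and the bound $\mathcal D[u^k](T)\le2\mathcal D[v](T)+2T\nu_2\|B'\|^2$ complete the proof.
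\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $U(0)=U(1)=0$, Proposition \ref{prop:upper} gives convergence. Otherwise Theorem \ref{thm:main} applies, after the reflection $y\mapsto1-y$ if necessary. If $\nu_1=\nu_3=\nu_2^\alpha$, then $r=0$ for $0<\alpha<1$, which is Masmoudi's case, while \eqref{regime} holds for $\alpha>3$.
\end{proof}

\end{document}
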